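# Scalable Atomtronic Circuits via Resonant Capture and Self-Trapping

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Bose-Einstein condensates coupled by Josephson junctions can evaluate Boolean circuits of any size, with logic margins that do not depend on the depth. We first construct NOR and COPY gates in a cross of five wells. Inputs and outputs are both populations, the control protocol is independent of the input, and the phases of the condensates are arbitrary. Each gate returns its signals in bands half as wide as those it accepts, and the NOR gate drives two outputs. Next we lay out any circuit of $G$ gates on $O(G^2)$ wells. In the exact quantum dynamics, with of order $N$ atoms per bit, it fails with probability at most $CG^2e^{-cN}$, even with weak loss and control errors. The resulting atom number $N=O(\log(G/\delta))$ for error $\delta$ is optimal under shot-noise-limited loading. Finally, we show that site potentials alone suffice on a uniform square lattice, for any tunneling and any repulsive interaction.

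## I. Introduction

Atomtronics builds circuits out of ultracold atoms [1]. One of its basic elements is the atomic Josephson junction, which shows a critical current, Josephson oscillations and self-trapping [2–4]. Proposals for switching devices include a triple-well transistor with gain [5], an AND gate made of lattice transistors [6], and a two-species quantum gate [7].

Jährling, Singh and Mathey [8] recently proposed a universal gate set based on condensates and mobile barriers. Their classical-field simulations demonstrate an AND gate, a NOT gate, and two circuits that are two gates deep. Three questions remain before such gates can form large circuits. The output of a gate must be a valid input to the next, whereas their AND gate converts barrier velocities into a density imbalance. A gate must drive more than one successor. It must also restore the logic levels, so that deviations do not add up. Restoration and fan-out are known for pumped, dissipative systems such as Kerr cavities and polariton condensates [9–11]. At the level of single atoms, the Bose-Hubbard model supports universal quantum computation [12], but that construction has no restoration. We know of no proof that a condensate circuit works at arbitrary depth.

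In this paper, we give such a proof. Our gate uses a supply well that releases atoms into a neighboring well only if that well is empty and the supply has a prescribed population. Small releases record the inputs in the population of the supply, and large releases write the outputs. Since the outputs are made of fresh atoms, the errors of the inputs stay behind. We then assemble these gates into arbitrary circuits and bound the failure probability in the full many-body dynamics. All results are analytical.

The ingredients of a single release are known. They are self-trapping [2], adiabatic nonlinear Landau-Zener transfer and autoresonance [13,14], and certain capture into resonance at small initial action [15]. We also use the exact phase-space equation of the Bose-Hubbard model [16], planar crossover circuits [17], and the control of tunneling by modulation [18]. Related exponential estimates for mean-field dynamics of product states appear in Ref. [19]. The gates and the theorems on circuits are new.

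Section II introduces the model and the elementary operation. Section III constructs the gates, and Sec. IV assembles them. Section V treats quantum fluctuations and noise, and Sec. VI removes the need for switchable junctions. Section VII concludes. The technical proofs are in Appendices A–D.

## II. Model and Method

We consider single-mode wells on the sites of a square lattice, with the Hamiltonian

$$
\hat H=\sum_k\Big[V_k(t)\hat N_k+\frac U2\hat N_k(\hat N_k-1)\Big]-\sum_{\langle kl\rangle}J_{kl}(t)\big(\hat a_k^\dagger\hat a_l+\text{h.c.}\big),\tag{1}
$$

where $\hat N_k=\hat a_k^\dagger\hat a_k$ and $U>0$. We fix a reference atom number $N$. Populations $n_k$ are measured in units of $N$, energies in units of $UN$, and times in units of $\hbar/UN$. Replacing $\hat a_k$ by $\sqrt N\psi_k$ gives the classical-field equation

$$
i\dot\psi_k=(V_k+|\psi_k|^2)\psi_k-\sum_lJ_{kl}\psi_l,\qquad n_k=|\psi_k|^2 .\tag{2}
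$$

For uniform $J_{kl}$ this is the equation of motion of Ref. [8]. Until Sec. VI, a junction is either closed, $J_{kl}=0$, or open, $J_{kl}=j$. We take

$$
0<j\le10^{-4},\qquad \varepsilon=j^{2/3}<0.002155 .\tag{3}
$$

The positive constants $c$ and $C$ may change from line to line. They never depend on the circuit, its input, or $N$.

Our elementary operation is a *stroke*. We open the junction between a supply well S and a neighbor W. We lower the tilt $\zeta=V_W-V_S$ at constant speed $v$ from $\zeta_a$ to $\zeta_b$, and close the junction again. The tilt plays the role of the piston in Ref. [8].

During a stroke, $n=n_S+n_W$ is conserved. The variables $z=n_S-n_W$ and $x+iy=2\psi_S^*\psi_W$ lie on a sphere of radius $n$. Up to terms that depend only on $n$ and $t$, the energy is

$$
E=\tfrac14\Delta^2-jx,\qquad \Delta=z-\zeta .\tag{4}
$$

Here $\Delta$ is the difference of the chemical potentials. We use two outcomes of a stroke. Both hold for every relative phase.

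**Lemma 1 (blocking).** Let $n\le36$, and suppose that $|\zeta(t)-z(0)|\ge1/2$ throughout the stroke. Then, at any speed,

$$
|n_W(t)-n_W(0)|<\tfrac1{16},\qquad \sqrt{n_W(t)}\le\sqrt{n_W(0)}+20j\sqrt n .\tag{5}
$$

**Lemma 2 (capture).** There is a speed $v_0(j)>0$ with the following property. Let $n\ge11$, $n_W(0)\le\varepsilon$, $n+1/2\le\zeta_a\le25$ and $|\zeta_b|\le n$. If $v\le v_0$, then at the end of the stroke

$$
\Big|n_S-\frac{n_S(0)+\zeta_b}2\Big|<\tfrac1{16},\qquad \Big|n_W-\frac{n_S(0)-\zeta_b}2\Big|<\tfrac1{16}.\tag{6}
$$

In the first case the chemical potentials never meet, and the atoms remain self-trapped. In the second case the pair starts near its ground state, and the imbalance follows the tilt. The proofs are in Appendices A and B.

## III. Restoring NOR and COPY Gates

A *cell* consists of a central supply well and up to four neighboring wells, which we call arms. A bit is stored in the population of an arm. We distinguish the bands that a gate accepts from the narrower bands that it returns:

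| Bit | Accepted band | Restored band |
|---|---|---|
| 0 | $[0,\varepsilon]$ | $[0,\varepsilon/2]$ |
| 1 | $[7,9]$ | $[7.5,8.5]$ |

A cell *fires* by running one of the two protocols in Table I. Each stroke has the same duration $\tau\ge31/v_0$, so that $v\le v_0$. A clock period lasts $4\tau$.

**Table I.** Stroke protocols. A and B are inputs, O₁ and O₂ are outputs, and R is a spare arm. The last two columns give the nominal effect of a capture.

| Gate | Stroke | Arm | Tilt $\zeta_a\to\zeta_b$ | Supply | Arm receives |
|---|---|---|---|---|---|
| NOR | 1 | A | $25\to20$ | $24\to22$ | 2 |
| | 2 | B | $23\to18$ | $22\to20$ | 2 |
| | 3 | O₁ | $21\to4$ | $20\to12$ | 8 |
| | 4 | O₂ | $13\to-4$ | $12\to4$ | 8 |
| COPY | 1 | A | $25\to20$ | $24\to22$ | 2 |
| | 2 | R | $23\to-8$ | $22\to7$ | 15 |
| | 3 | O₁ | $25\to8$ | $24\to16$ | 8 |

The key mechanism is that a stroke transfers atoms only if the arm is empty and the nominal supply equals $\zeta_a-1$. In the NOR gate, the supply reaches 20 only if both inputs are empty, and only then does it fill the outputs. In the COPY gate, an empty input causes the supply to be drained into the spare arm before the output stroke. Table II lists all cases.

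**Table II.** Nominal supply before and after each stroke, and the resulting output bit.

| Gate | Input | Supply | Output |
|---|---|---|---|
| NOR | 0, 0 | 24, 22, 20, 12, 4 | 1 |
| | 0, 1 | 24, 22, 22, 22, 22 | 0 |
| | 1, 0 | 24, 24, 24, 24, 24 | 0 |
| | 1, 1 | 24, 24, 24, 24, 24 | 0 |
| COPY | 0 | 24, 22, 7, 7 | 0 |
| | 1 | 24, 24, 24, 16 | 1 |

**Theorem 1.** Suppose that $|n_S-24|\le1/4$, that the inputs lie in accepted bands, and that the other arms hold at most $\varepsilon/5$. Then, for all initial phases, every output ends in the restored band given by Table II. It stays a fixed distance away from the band edges $\varepsilon/2$, $7.5$ and $8.5$.

*Proof.* We show by induction that before stroke $k$ the supply is within $1/4+(k-1)/16\le7/16$ of its nominal value $s$. Each arm is opened once, so it holds its initial population when its stroke begins. There are three cases.

1. The arm holds a logical 1. Then $z\le24+7/16-7<17.5$ and $n\le36$. Both input strokes have $\zeta\ge18$, so Lemma 1 applies.
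2. The arm holds at most $\varepsilon$, and $s\ne\zeta_a-1$. The tables show that $s$ is at distance at least 1 from $[\zeta_b,\zeta_a]$. Since $|z-s|\le7/16+\varepsilon<1/2$, Lemma 1 applies.
3. The arm holds at most $\varepsilon$, and $s=\zeta_a-1$. Then $|n-s|<1/2$. Table I gives $n\ge11$ and $|\zeta_b|\le n$, so Lemma 2 applies.

In each case the error of the supply grows by less than $1/16$, which completes the induction.

By Eq. (6), a captured output is within $7/32+1/16=9/32$ of 8. A blocked output has $n\le25$, and Eq. (5) gives

$$
n_W\le\big(\sqrt{\varepsilon/5}+100j\big)^2=\varepsilon\big(5^{-1/2}+100\varepsilon\big)^2<0.45\,\varepsilon .\qquad\square
$$

If only one NOR output is needed, we omit the fourth stroke. A NOT gate is a NOR gate whose second input is an empty spare arm. Two NOT gates in sequence duplicate a bit.

## IV. Circuits of Arbitrary Size

We now assemble the cells. Consider a Boolean circuit of two-input NOR gates, and let $G$ count its gates and inputs. After adding $O(G)$ NOT gates, we may assume that each gate drives at most two wires and each input drives one.

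Supply wells are placed on the sites with two even coordinates. These form a grid, and the arms are the midpoints of its edges. Neighboring cells share an arm, which is the output of one and the input of the other. A wire is a chain of COPY cells.

Wires cannot cross in the plane, so we use the standard crossover circuit [17]. With $m=\mathrm{NOR}(a,b)$, we have

$$
\mathrm{XNOR}(a,b)=\mathrm{NOR}\big(\mathrm{NOR}(a,m),\mathrm{NOR}(m,b)\big).
$$

With $e=\mathrm{XNOR}(a,b)$, we have $\mathrm{XNOR}(a,e)=b$ and $\mathrm{XNOR}(e,b)=a$. These formulas define a fixed planar circuit that exchanges two neighboring bits. It fits into a box of constant size on the grid.

We place the gates along the diagonal of the grid in the order of evaluation, each in a box of constant size. Every wire gets its own row and column. It runs to the right from its source and then upward to its target. After magnifying the drawing by a constant factor, we replace each crossing by the crossover box. A further magnification by two ensures that neighboring cells are always joined by a wire, so that every spare arm belongs to one cell only.

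Between boxes, all wires run upward or to the right. The network therefore has no directed cycle, and each directed path contains $O(G)$ cells. Each cell fires once, in the period after the last of its predecessors.

We call the circuit *loaded* if every supply is within $1/8$ of 24, the input wells lie in restored bands, and all other wells hold at most $\varepsilon/10$.

**Theorem 2.** The layout uses $O(G^2)$ wells and a time $t_{\rm run}=O(G)$. Its protocol does not depend on the input. Every loaded solution of Eq. (2) ends with the correct outputs in the restored bands.

*Proof.* A well keeps its population while its junctions are closed. By induction on the firing time, each cell therefore meets the hypotheses of Theorem 1 when it fires. $\square$

The coupling, the stroke duration and the bands are the same for all circuits.

## V. Quantum Fluctuations and Noise

We now return to the Hamiltonian (1) and add atom loss at rate $\gamma$ and dephasing at rate $\Gamma$:

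$$
\dot\rho=-i[\hat H,\rho]+\sum_k\big(\gamma\,\mathcal D[\hat a_k]+\Gamma\,\mathcal D[\hat N_k]\big)\rho ,\tag{7}
$$

with $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. We also allow time-dependent control errors of size at most $\kappa$. They may affect the potentials, the relative interaction strengths, and the couplings between the wells of a firing cell. The strength of the fluctuations is measured by

$$
\sigma=1/N+\Gamma .
$$

A quantum state is loaded if it is supported on atom numbers in the loading bands. It may be mixed or entangled.

**Lemma 3.** For fixed $j$ and $\tau$ there are $\kappa,c,C>0$ such that the following holds for $\gamma\le\kappa$. Let a cell start in any state supported on atom numbers that satisfy the hypotheses of Theorem 1 for a given logical input. After firing, its outputs lie in the correct restored bands with probability at least $1-Ce^{-c/\sigma}$.

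The proof is in Appendix C.

**Theorem 3.** Let $\kappa$ be as in Lemma 3, and let $\gamma\le\kappa$ and $\gamma t_{\rm run}\le1/400$. For every loaded state, the probability that some circuit output ends outside its correct accepted band is

$$
P_{\rm fail}\le CG^2e^{-c/\sigma}.\tag{8}
$$

*Proof.* The evolution is a product of $O(G^2)$ local channels. Each is either the firing of a cell or a waiting interval of one well. Waiting intervals of wells that are no longer needed can be ignored.

While a well waits, its atoms are lost independently, each with probability at most $1/400$. It holds at most $25N$ atoms, so the mean loss is at most $N/16$. By the Chernoff bound, it loses more than $N/8$ atoms with probability at most $e^{-N/48}$. Otherwise a loaded or restored well still meets the hypotheses of Theorem 1.

Together with Lemma 3, this shows that each channel takes its required bands to its target bands with probability at least $1-\delta_1$, where $\delta_1=Ce^{-c/\sigma}$.

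After each channel, we insert the projector $\Pi$ onto its target bands. The gentle measurement lemma [20] states that $\operatorname{tr}\Pi\rho\ge1-\delta_1$ implies $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{\delta_1}$. The earlier projectors guarantee the hypotheses of the next channel, because local channels and projectors preserve band conditions on other wells. Each insertion thus changes the final state by at most $2\sqrt{\delta_1}$ in trace norm. With all projectors inserted, the outputs are correct. Summing the changes and halving $c$ gives Eq. (8). $\square$

For $\Gamma=O(1/N)$ and fixed $j$, an error $\delta$ is therefore reached with

$$
N=O\big(\log(G/\delta)\big).\tag{9}
$$

Thermal and Poissonian loading are also covered. An isolated well at inverse temperature $\beta$ has the number distribution $\propto\exp[-\beta N(n^2/2-\mu n)+\beta n/2]$. We choose $\mu=24$, $8$ or $-1$ for supplies, logical ones and empty wells. Each well then misses its loading band with probability at most $Ce^{-cN}$, where $c$ depends on $\beta$. The same bound holds if the filled wells have Poisson statistics. Equation (8) thus holds at any fixed temperature in units of $UN$.

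For Poissonian inputs, no design can improve on Eq. (9). Let a logical 0 be an empty well, and let a logical 1 be an independent Poisson mixture with mean $8N$. The latter is empty with probability $q=e^{-8N}$. Suppose that some device computes the parity of $G$ bits with error at most $\delta\le1/10$ on every input.

Take an input with $k$ ones. If exactly one of these wells is empty, the device sees the state of an input of the opposite parity, conditioned on its $k-1$ ones being nonempty. Summing over the $k$ wells gives

$$
\delta\ge kq\big[(1-q)^{k-1}-\delta\big].
$$

The case $k=1$ shows that $q\le1/2$. If $Gq>1/2$, the choice $k=\lfloor1/(2q)\rfloor$ gives $\delta>(1/2-\delta)/4$, which contradicts $\delta\le1/10$. Hence $Gq\le1/2$, and $k=G$ gives $\delta\ge2Gq/5$. This means $8N\ge\ln[2G/(5\delta)]$. Since parity has circuits of size $O(G)$, Eq. (9) is optimal up to a constant factor.

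## VI. Circuits Controlled by Potentials Alone

In Ref. [8], the tunneling is uniform and only the external potential is controlled. We now show that this is enough. Let every bond have the same constant coupling $J>0$, and set $j=\min(J,10^{-4})$. Unused sites are loaded with at most $\varepsilon/10$.

During a stroke, no two open junctions share a site. Contracting them gives a graph of degree at most six, which can be colored with seven colors. We can therefore assign integers $q_k\in\{0,\dots,6\}$ that agree across open junctions and differ across all other bonds.

We add $\dot\theta_k$ to the potential of site $k$, where

$$
\theta_k=q_k\omega t+\chi_k\sin(7\omega t),\qquad\omega\tau\in2\pi\mathbb N .\tag{10}
$$

Here $t$ is counted from the start of the stroke. We set $\chi_k=\chi$ on the supply well of each open junction, and $\chi_k=0$ elsewhere. The amplitude $\chi$ solves $J\mathcal J_0(\chi)=j$, where $\mathcal J_0$ is the Bessel function [18].

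In the frame that removes the phases $\theta_k$, the coupling is $Je^{i(\theta_k-\theta_l)}$. On an open junction its time average is $j$. On any other bond it contains only the frequencies $(q_k-q_l+7r)\omega$ with integer $r$, and none of these vanishes. The averaged system is thus exactly the circuit of Sec. IV.

**Theorem 4.** For any $J>0$, the input-independent potential above has magnitude $O(\omega)$ and the following properties.

(a) If $\omega\ge CG$, every loaded solution of Eq. (2) ends with the correct outputs in the accepted bands.

(b) Under the assumptions of Theorem 3, with $\Gamma\le1$ and no errors in the couplings,

$$
P_{\rm fail}\le CG^2e^{-c/\sigma}+CG^7N^3/\omega .
$$

The proof is in Appendix D.

## VII. Conclusions

We have shown that resonant capture and self-trapping give atomtronic gates with a common encoding for inputs and outputs, with fan-out, and with level restoration. These gates evaluate any Boolean circuit, and they need no phase coherence between wells. Where Ref. [8] gave numerical evidence for two consecutive gates, we obtain a proof for arbitrary depth in the same lattice equation. In its quantum version, the error falls exponentially with the atom number per bit.

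The result has limits. Each well is a single mode, and we make no claim about the extended clouds simulated in Ref. [8]. The bound on $j$ and the population levels were chosen to keep the proofs short. The constants $v_0$, $\kappa$ and $c$ are shown to be positive but are not evaluated. Each cell is used once, and the condition $\gamma t_{\rm run}\le1/400$ is needed because the supplies are loaded in advance. Refilling them from a reservoir would be a natural next step.

## Appendix A: Proof of Lemma 1

Let $D(t)=|\zeta(t)-z(0)|\ge1/2$. Consider times up to the first at which $|z-z(0)|=1/8$. For these times $|\Delta|\ge3D/4$ and $4j|x|\le0.0144\le D^2/16$. Hence $4E\ge D^2/2$, and we can define

$$
w=\operatorname{sgn}(\Delta)\sqrt{4E},\qquad Y=w+\zeta .
$$

Since $\dot E=-\Delta\dot\zeta/2$, we have $\dot w=-\Delta\dot\zeta/w$. Using $w^2-\Delta^2=-4jx$, we find

$$
Y-z=-\frac{4jx}{w+\Delta},\qquad \dot Y=-\frac{4jx\,\dot\zeta}{w(w+\Delta)} .
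$$

Let $X$ be the maximum of $|x|$ on $[0,t]$. From $|w|\ge0.7D$ and $|w+\Delta|\ge1.45D$ we obtain $|Y-z|\le6jX$ and $|\dot Y|\le4jX|\dot\zeta|/D^2$. The sweep is monotone and does not cross $z(0)$, so $\int|\dot\zeta|D^{-2}dt\le2$. Therefore

$$
|z(t)-z(0)|\le(6+6+8)jX=20jX .
$$

As $X\le n$, this is at most $0.072<1/8$. The estimate thus holds for the whole stroke, and $|n_W(t)-n_W(0)|\le10jX<1/16$.

Finally, let $m$ be the maximum of $n_W$ on $[0,t]$. Then $X\le2\sqrt{nm}$, so $m\le n_W(0)+20j\sqrt{nm}$. Dividing by $\sqrt m\ge\sqrt{n_W(0)}$ gives the second bound in Eq. (5). $\square$

## Appendix B: Proof of Lemma 2

The parameters lie in the compact range $11\le n\le25$, $|\zeta|\le25$. We measure area on the sphere by $dz\,d\phi/4\pi$, where $\phi$ is the azimuth. The cap $n_W\le m$ then has area $m$.

Let $\Omega(h)$ be the area of $\{E\le h\}$. The action of a point $\mathbf s=(x,y,z)$ is $I=\Omega(E(\mathbf s))$. It is continuous in $\mathbf s$, $n$ and $\zeta$, because level sets of $E$ have zero area.

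For $h>0$, the half band $x\ge0$, $|z-\zeta|\le2\sqrt h$ lies in $\{E\le h\}$. Hence

$$
\Omega(h)\ge\tfrac14\min(2\sqrt h,\,n)\qquad\text{for }|\zeta|\le n .\tag{B1}
$$

**Initial action.** Put $g=\zeta_a-n\ge1/2$. A point with $n_W=m$ has $E\ge(g+2m)^2/4-2j\sqrt{nm}$. The initial point has $E\le(g+2\varepsilon)^2/4+2j\sqrt{n\varepsilon}$. If $m>\varepsilon$ and the first energy does not exceed the second, then

$$
g(m-\varepsilon)\le2j\sqrt n\,(\sqrt m+\sqrt\varepsilon),
$$

so $\sqrt m\le\sqrt\varepsilon+20j$. Thus

$$
I(0)\le\varepsilon(1+20\varepsilon)^2<1.09\,\varepsilon .
$$

**No separatrix at small action.** A critical point of $E$ satisfies $(-j,0,\Delta/2)=-\lambda\mathbf s$ for some $\lambda$. It follows that $y=0$ and $\lambda x=j$.

If $x>0$, then $\lambda>0$, and every point $\mathbf s'$ on the sphere obeys

$$
E(\mathbf s')-E(\mathbf s)=\tfrac14(z'-z)^2+\tfrac\lambda2|\mathbf s'-\mathbf s|^2 .
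$$

This critical point is therefore the unique, nondegenerate minimum.

If $x=-r<0$, then $\Delta=2jz/r$. With $\ell=(j^2n)^{1/3}$, the inequality of arithmetic and geometric means gives

$$
E=\frac{j^2n^2}{r^2}+jr-j^2\ge\frac{3\ell^2}{4^{1/3}}-j^2\ge\ell^2 .
$$

For $|\zeta|\le n$, Eq. (B1) then yields $I\ge\ell/2\ge11^{1/3}\varepsilon/2>1.11\,\varepsilon$. For $|\zeta|>n$, the relation $\zeta=z(1-2j/r)$ forces $z$ and $\zeta$ to have opposite signs, so $E>\zeta^2/4$. The quarter sphere $x\ge0$, $z\zeta\ge0$ has lower energy, so $I\ge n/4$.

Hence the minimum is the only critical point with $I\le1.11\,\varepsilon$. By Morse theory, every level set with $0<I<1.11\,\varepsilon$ is a single periodic orbit of the flow at frozen $\zeta$. The action and the period $P$ are smooth in this region.

**Adiabatic invariance.** We apply the standard averaging argument [21] on the compact set $\mathcal R=\{1.09\,\varepsilon\le I\le1.1\,\varepsilon\}$. The frozen flow preserves area. The coarea formula therefore gives $\partial_\zeta\Omega=-\langle\partial_\zeta E\rangle\,\partial_h\Omega$, where the bracket is the time average over the frozen orbit. Thus $\partial_\zeta I$ has zero average.

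Integrating along the frozen orbit through $\mathbf s$, define the smooth function

$$
K(\mathbf s)=\frac1P\int_0^Pu\,\partial_\zeta I\big(\mathbf s(u)\big)\,du .
$$

Its derivative along the frozen flow is $\partial_\zeta I$. Along the true motion $\dot I=\dot\zeta\,\partial_\zeta I$, so

$$
\frac d{dt}\big(I-\dot\zeta K\big)=-\dot\zeta^2\,\partial_\zeta K .
$$

The stroke lasts at most $50/v$. On any time interval spent in $\mathcal R$, the action therefore changes by at most $v\,(2\max_{\mathcal R}|K|+50\max_{\mathcal R}|\partial_\zeta K|)$. We choose $v_0$ so that this is below $0.01\,\varepsilon$. The trajectory then cannot cross $\mathcal R$, and $I\le1.1\,\varepsilon$ at all times.

**Final imbalance.** Since $|\zeta_b|\le n$, Eq. (B1) gives $4E\le(4.4\,\varepsilon)^2$ at the end of the stroke. Hence

$$
\Delta^2=4E+4jx\le(4.4\,\varepsilon)^2+0.01<0.11^2 .
$$

The final populations are $(n\pm z)/2$, and $0\le n-n_S(0)\le\varepsilon$. The errors in Eq. (6) are thus below $0.055+\varepsilon/2<1/16$. $\square$

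## Appendix C: Proof of Lemma 3

We may assume that $\sigma$ is small, since otherwise the claim holds after enlarging $C$. Let $Q\propto\langle\alpha|\rho|\alpha\rangle$, with $\alpha=\sqrt N\psi$, be the Husimi function of the cell. It is a probability density, and $\langle F\rangle$ denotes an average over it.

**Evolution equation.** Multiplying $\rho$ from the left by $\hat a^\dagger$ or $\hat a$ acts on $Q$ as $\alpha^*$ or $\alpha+\partial_{\alpha^*}$. Multiplication from the right follows by conjugation. We insert these rules into Eq. (7) and integrate by parts, as in Ref. [16]. With $\psi_k=\sqrt{n_k}e^{i\phi_k}$, this gives the exact identity $d\langle F\rangle/dt=\langle(\partial_t+\mathcal L)F\rangle$, where

$$
\mathcal L=\mathcal L_{\rm cl}+\frac1N\sum_k\Big[u_k\big(\tfrac32+n_k\partial_{n_k}\big)\partial_{\phi_k}+\gamma\,\partial_{\psi_k}\partial_{\psi_k^*}\Big]+\frac\Gamma2\sum_k\partial_{\phi_k}^2 .\tag{C1}
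$$

Here $u_k=1+O(\kappa)$ is the relative interaction strength. The operator $\mathcal L_{\rm cl}$ is the derivative along the flow (2), including the control errors and the damping $-\gamma\psi_k/2$. All coefficients are polynomials in $\psi$ and $\psi^*$. The second-order part is not a positive diffusion, but the argument below needs only $Q\ge0$.

**Atom numbers and fields.** Integrating $Q$ over the phases leaves a mixture over the atom numbers $N_k$. Given these numbers, the variables $N|\psi_k|^2$ are independent and Gamma distributed with shape $N_k+1$. The cell holds at most $43N$ atoms. For fixed $\eta>0$ and large $N$, the Chernoff bound therefore gives

$$
\Pr\big(\max_k\big||\psi_k|^2-N_k/N\big|>\eta\ \big|\ \text{atom numbers}\big)\le Ce^{-c_0N},\tag{C2}
$$

with $c_0=c_0(\eta)>0$.

**Test function.** Let $\Phi_t$ be the ideal classical flow from time $t$ to the end of the period. Let $\mathcal A_\eta$ be the compact set of fields whose populations are within $\eta$ of the initial bands. By Theorem 1 and continuity, we can choose $\eta>0$ so that the outputs in $\Phi_0(\mathcal A_\eta)$ are in the correct bands and at least $2\eta$ from their edges.

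Choose a smooth function $g$ with values in $[0,1]$ that vanishes on $\Phi_0(\mathcal A_\eta)$. We require $g=1$ outside a large ball, and also whenever an output is outside its correct band or within $\eta$ of an edge. Set

$$
f=g\circ\Phi_t,\qquad F=e^{\lambda f/\sigma},\qquad0<\lambda\le\min(1,c_0).
$$

The function $f$ is constant along ideal trajectories. It equals 1 outside a fixed ball, because the total population is conserved. Its first and second derivatives in $\psi$ are therefore uniformly bounded and supported in that ball.

The ideal drift drops out of $(\partial_t+\mathcal L)F$. The remaining drift in $\mathcal L_{\rm cl}$ is $O(\kappa)$, and the other coefficients in Eq. (C1) are $O(\sigma)$. Hence, pointwise,

$$
(\partial_t+\mathcal L)F\le C_1\Big[\frac{\lambda(\kappa+\lambda)}\sigma+1\Big]F ,
$$

with $C_1$ independent of $\lambda$, $\sigma$ and $\kappa\le1$. We fix $\lambda$ and $\kappa$ so that $4\tau C_1(\kappa+\lambda)\le1/2$. Since $Q\ge0$, Gronwall's inequality gives $\langle F\rangle_{4\tau}\le Ce^{\lambda/2\sigma}\langle F\rangle_0$.

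By Eq. (C2) and $N\ge1/\sigma$, we have $\langle F\rangle_0\le1+Ce^{\lambda/\sigma-c_0N}\le C$. Markov's inequality then bounds the final probability of $g=1$ by $Ce^{-\lambda/2\sigma}$.

If an output atom number is outside its restored band, Eq. (C2) shows that $g=1$ with conditional probability at least $1/2$. The failure probability is therefore at most $2Ce^{-\lambda/2\sigma}$. $\square$

## Appendix D: Proof of Theorem 4

In the rotating frame, we write the single-particle Hamiltonian as $\bar h+\tilde h$, where $\bar h$ is that of the switched circuit. The oscillating part $\tilde h$ has zero mean and at most four entries in each row. Its integral $B(t)=\int_0^t\tilde h\,ds$ vanishes at the end of every stroke. In both the maximum norm and the Euclidean norm, $\|B\|\le C/\omega$, independently of the size of the lattice.

**(a)** Set $\psi'=\psi+iB\psi$. Then

$$
i\dot\psi'=\bar h\psi+|\psi|^2\psi-B\dot\psi .
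$$

While all populations remain below 50, $\psi'$ solves the averaged equation up to a remainder $C/\omega$ in the maximum norm. By Gronwall's inequality, the true and averaged evolutions from the same state differ by at most $C/\omega$ over one period.

A waiting well thus drifts in population by at most $CG/\omega$ during the whole run. For $\omega\ge C'G$ with $C'$ large, this is below $\varepsilon/10$. Loaded and restored wells then still meet the hypotheses of Theorem 1 when they are used. The error $C/\omega$ of a firing cell is smaller than the distance from the band edges in Theorem 1.

In the averaged dynamics a cell holds less than 43 in total, so no population reaches 50. Induction over the periods proves (a).

**(b)** The total atom number is at most $M=O(G^2N)$, and it never increases. The rotating frame leaves the dissipators unchanged. Let $\mathcal G$ and $\bar{\mathcal G}$ be the true and averaged generators of Eq. (7), and let $\mathcal E$ and $\bar{\mathcal E}$ be their propagators. Put $\mathcal B(t)=\int_0^t(\mathcal G-\bar{\mathcal G})\,ds$.

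In the norm induced by the trace norm, both generators are bounded by $CM^2$, and $\|\mathcal B\|\le CM/\omega$. Duhamel's formula and an integration by parts give

$$
\mathcal E(t_{\rm run},0)-\bar{\mathcal E}(t_{\rm run},0)=\int_0^{t_{\rm run}}\bar{\mathcal E}(t_{\rm run},s)\big(\bar{\mathcal G}\mathcal B-\mathcal B\mathcal G\big)\mathcal E(s,0)\,ds .
$$

The boundary terms vanish because $\mathcal B$ vanishes at the end of every stroke. Both propagators are contractions, so the final states differ by at most $CM^3t_{\rm run}/\omega=O(G^7N^3/\omega)$. Adding the bound of Theorem 3 proves (b). $\square$
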